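# When Can a Blind Agent Find Home? Unreliable Movements in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent on $\mathbb Z^d$ executes a fixed infinite list of unit moves in order to reach a cell called home. With probability $p$, each move is replaced by a random error. For one error law in the plane, Martinsson and Uitto showed that the expected time can be made finite for small $p$ but not for large $p$.

We determine, for every dimension and all bounded unbiased error laws, whether finite expected time is achievable for some $p>0$. Draw an arc from axis $i$ to axis $j$ if an error made while moving along $i$ can change coordinate $j$. Let $r$ be the number of axes from which a directed cycle can be reached.

- If $r=0$, one list gives stretched exponential tails for every $p<1$, however large $d$ is.
- If $r=2$, the best tails are polynomial, and the mean is finite for small $p$.
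- If $r\ge3$, every positive moment is infinite for every $p>0$.

For moves that are simply dropped, we show that the optimal tail is $\exp(-\Theta(t^{1/(2^d-1)}))$. We also characterize the error laws under which home can be reached almost surely.

## 1 Introduction

We consider an agent that cannot tell where it is or whether its last move succeeded. It starts at the origin of $\mathbb Z^d$ and receives an infinite sequence of *instructions*, each one of the vectors $\pm e_1,\dots,\pm e_d$. Its goal is to step on a cell $h$, called *home*.

**Definition 1.1.** For each axis $i\in[d]$, fix a finitely supported *error law* $\nu_i$ on $\mathbb Z^d$ with mean zero, and fix $0<p<1$. The *guided random walk* with instructions $w_1,w_2,\dots$ starts at $X_0=0$ and has independent increments. If $w_t=\pm e_i$, then

$$X_t-X_{t-1}=\begin{cases}w_t&\text{with probability }1-p,\\ \text{a sample from }\nu_i&\text{with probability }p.\end{cases}$$

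We write $T=\inf\{t:X_t=h\}$.

Martinsson and Uitto [8] introduced this process for $d=2$, with each $\nu_i$ uniform on the four unit vectors. They showed that $\mathbb E[T]$ can be made finite if $p<0.01139$, and cannot if $p>0.7805$. They improved the latter bound to about $0.6554$ by computer.

The plane appears to be the limit for such results. After $t$ steps the agent has visited at most $t$ cells, while its uncertainty seems to fill a volume $t^{d/2}$. For uniform errors this reasoning is correct. But the errors of a moving agent depend on the move it attempts, and so the agent has some control over the shape of its uncertainty. We ask which errors, in which dimensions, allow a finite expected hitting time.

**Observations and Notation.** Let $V_i$ be the linear span of $e_i$ and the support of $\nu_i$. Since $\nu_i$ has mean zero, $V_i$ is also the *affine* hull of the possible outcomes of an instruction on axis $i$.

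The *error digraph* on $[d]$ has an arc $i\to j$ if $j\ne i$ and some vector in the support of $\nu_i$ has a nonzero $j$-th coordinate. The *core* is the set of axes from which a directed cycle can be reached. We write $r$ for its size, so $r\neq1$, and $\pi$ for the projection onto the core coordinates. Three facts follow from the definition.

1. If $i$ is outside the core, then $\pi V_i=0$.
2. If $i$ is in the core, then $\dim\pi V_i\ge2$.
3. The axes outside the core can be ordered so that none has an arc to an earlier one.

Call $h$ *generic* if $\pi h\ne0$ and, in case $r\ge3$, $\pi h$ lies in no two-dimensional space $\pi V_i$. This excludes only finitely many proper subspaces. Some exclusion is needed, because a home lying in a plane that the agent never has to leave poses a planar problem.

Let $B\ge1$ bound the absolute value of every coordinate of every error. Unless stated otherwise, constants $c,C>0$ depend only on $d$, the error laws and $p$.

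**Contributions and Technical Challenges.** Our first result limits what any instruction sequence can achieve. The difficulty is that the sequence is arbitrary. It may use some axes extremely rarely, and it may keep changing the axes it favours.

**Theorem 1.2.** *Let $h$ be generic.*

*(a) Suppose $r=2$. For every $p$ there is $\beta<\infty$ such that every sequence has $\mathbb P(T>t)\ge t^{-\beta}$ for all large $t$. If in addition the errors of each core axis span the core plane under $\pi$, then $\mathbb E[T]=\infty$ for every sequence once $p$ is close enough to $1$.*

*(b) Suppose $r\ge3$. Then $\mathbb E[T^a]=\infty$ for every $a>0$, every $p$ and every sequence.*

*Proof.* Combine Propositions 2.5, 2.6 and 2.7. ∎

Our second result gives matching strategies. An axis whose errors do not disturb the coordinates already handled can be searched on a faster time scale, at only polynomial cost. Repeating this removes every axis outside the core.

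**Theorem 1.3.**

*(a) Suppose $r=0$. There is one sequence such that, for every $p$ and every home, $\mathbb P(T>t)\le\exp(-ct^{6^{-d}})$ for all large $t$.*

*(b) Suppose $r=2$. For every $\alpha$ there is $p_0>0$ such that for each $p<p_0$ some sequence satisfies, for every home, $\mathbb P(T>t)\le t^{-\alpha}$ for all large $t$.*

*Proof.* This follows from Propositions 3.1 and 3.3; see Step 4 of Section 3. ∎

> **The Classification.** Every home can be found in finite expected time for some error rate $p>0$ if and only if $r\le2$. Every home can be found with all moments finite if and only if $r=0$, and in that case one sequence works for all $p<1$. The dimension $d$ plays no role in either criterion.

Uniform errors on $\mathbb Z^d$ with $d\ge2$ have $r=d$, so [8] is the case $d=r=2$. Errors that only stall, reverse or lengthen a move have $r=0$ in every dimension. For the simplest of these we find the optimal tail.

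**Theorem 1.4.** *Suppose that errors are dropped moves, that is, every $\nu_i$ is the point mass at $0$. There is an explicit sequence such that, for every $p$ and every home,*

$$\mathbb P(T>t)\le\exp\big(-c\,t^{1/(2^d-1)}\big)\quad\text{for all large }t.$$

*Conversely, if no coordinate of $h$ is zero, every sequence has $\mathbb P(T>t)\ge\exp(-C\,t^{1/(2^d-1)})$ for all large $t$.*

*Proof.* Combine Propositions 2.9 and 3.4. ∎

Finally, we decide when home can be reached at all. Call the errors *recurrent* if the axes can be ordered so that each $V_i$ adds at most two dimensions to the sum of the preceding ones.

**Theorem 1.5.** *Fix $p$. If the errors are recurrent, some sequence visits every cell almost surely. Otherwise there is a proper subspace $W$ such that $\mathbb P(T=\infty)>0$ for every sequence and every $h\notin W$.*

*Proof.* Combine Propositions 2.3 and 3.5. ∎

For example, suppose $d=3$ and the error digraph is a directed triangle. Then home can be found almost surely, but for a generic home no positive moment of $T$ can be made finite.

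**Remark.** We do not compute critical error rates in the case $r=2$. If the errors of a core axis project onto a line, we prove that the optimal tail is polynomial, but not that the mean becomes infinite as $p\to1$.

### 1.1 Related Work

The closest work is [8], and we use two of its ideas. One is to bound the chance of a hit using fresh randomness from the preceding time window (Lemma 2.4). The other is to give each sweep a random offset (Lemma 3.2).

Benjamini, Pemantle and Peres [1] studied unguided walks that use some coordinates only at sparse times, and showed that these can be recurrent in more than two dimensions. The positive half of Theorem 1.5 is an application of their separation of time scales. In Theorems 1.3 and 1.4 the drift of the instructions makes a polynomial separation sufficient. Peres, Popov and Sousi [9] studied recurrence when the step law is chosen adaptively. Our agent has no feedback.

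Among search problems with faults, Georgiou, Giachoudis and Kranakis [7] considered unreliable turns on the line. Boczkowski, Feige, Korman and Rodeh [3] considered trees with permanently noisy advice. For finite automata with reliable moves on grids, see [4, 6].

David and Tiba [5] studied a question of Leader and Spink in which a blind robot's moves are blocked by the fixed walls of an unknown maze. Theorem 1.4 treats the variant in which the walls are resampled at every step.

**Organization of the Paper.** Section 2 proves the lower bounds, and Section 3 constructs the strategies.

## 2 The Impossibility Results

We will view the walk modulo a subspace $W$ that is spanned by integer vectors and does not contain $h$. It then lives on a lattice. Instructions with $V_i\subseteq W$ do not move it, and we delete them. The time at which the resulting walk first reaches the class of $h$ is a lower bound for $T$.

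Each remaining step has at least two outcomes. So if only finitely many instructions remain, then $\mathbb P(T=\infty)>0$. We therefore assume that infinitely many remain, and we keep the names $X$, $h$, $T$ and $V_i$ for the reduced objects.

### Step 1: Two Anti-Concentration Estimates

The first estimate is a standard consequence of the local central limit theorem [10, Section 7].

**Fact 2.1.** *Let $Z$ be a sum of $n$ independent samples from a finitely supported lattice law whose support has affine dimension $m\ge1$. Then $\max_z\mathbb P(Z=z)\le Cn^{-m/2}$. Moreover, for every $M$ there is $c>0$ such that, for large $n$, at least $Mn^{m/2}$ points $z$ have $\mathbb P(Z=z)\ge cn^{-m/2}$.*

Adding an independent variable cannot increase the largest atom. We use this without further comment.

The second estimate lets the walk spread out at the start while avoiding home.

**Lemma 2.2.** *Suppose every instruction in use has $\dim V_i\ge2$. For each $n\ge1$ there is a law on the first $n$ steps, supported on possible paths that avoid $h$, under which $X_n$ is uniform on a set $A_n$ of at least $n^2/25$ points.*

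*Proof.* Let $A_s$ be the set of endpoints of possible $s$-step paths that avoid $h$. The support of the next step contains points $a$, $a+u$ and $a+v$ with $u,v$ linearly independent.

Let $\ell_u$ and $\ell_v$ count the lines parallel to $u$ and to $v$ that meet $A_s$. A point is determined by its two lines, so $\ell_u\ell_v\ge|A_s|$. Also $|A_s+\{0,u\}|\ge|A_s|+\ell_u$, and likewise for $v$. Removing $h$ costs at most one point, so

$$|A_{s+1}|\ge|A_s|+\big\lceil\sqrt{|A_s|}\,\big\rceil-1 .$$

Thus $|A_1|\ge2$, and afterwards $|A_{s+1}|\ge|A_s|+\frac12\sqrt{|A_s|}$. Hence $\sqrt{|A_s|}$ grows by at least $1/5$ per step. Choose one path for each point of $A_n$, and take the uniform law on these paths. ∎

**Proposition 2.3.** *If the errors are not recurrent, there is a proper subspace $W$ such that $\mathbb P(T=\infty)>0$ for every sequence and every $h\notin W$.*

*Proof.* Start from $W=0$, and keep adding to $W$ any unused $V_i$ that raises its dimension by at most two. By assumption this stops before all axes are used. Modulo the final $W$, every remaining instruction has dimension at least three.

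Give the first $n$ steps the law of Lemma 2.2. Among any $s$ later instructions, one occurs at least $s/(2d)$ times. By Fact 2.1, the probability of ever hitting home is at most

$$\sum_{s\ge1}\min\{25n^{-2},\,Cs^{-3/2}\}\le 25n^{-1}+C'n^{-1/2}.$$

This is less than $1$ for large $n$. The modified law has bounded density with respect to $\mathbb P$, so the claim follows. ∎

### Step 2: Conditioning on Survival

In Steps 2 to 4 we work modulo the kernel of $\pi$. Every instruction in use then has $\dim V_i\ge2$.

*Epoch* $k$ is the time interval $I_k=(2^k,2^{k+1}]$, and $H_k$ is the event that home is visited during $I_k$. Fix an instruction that occurs at least $2^k/(2d)$ times in $I_k$, and call these steps *dominant*. Let $Z_k$ be their sum, and let $U_k$ be the space $V_i$ of their axis. Then $Z_k\in U_k$, and $Z_k$ has no atom larger than $C2^{-k}$.

The constant $C$ need not be small, but we can make it small at bounded cost. Fix $\varepsilon\in(0,1/4]$. There is $L=L(\varepsilon)\ge1$ such that, for all large $k$, the dominant steps of $I_k$ can be given a new joint law with the following two properties:

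- its density with respect to the old law is at most $L$;
- under it, $Z_k$ has no atom larger than $\varepsilon2^{-k-1}$.

If $\dim U_k\ge3$, the old law already works. If $\dim U_k=2$, make $Z_k$ uniform on the points supplied by Fact 2.1, and keep the conditional law of the steps given $Z_k$. We call this operation *flattening* epoch $k$.

Choose $k_0$ so large that flattening is possible for all $k\ge k_0$ and $25\cdot2^{-k_0}\le\varepsilon$. For a finite set $J$ of epochs $k\ge k_0$, let $Q_J$ be the law in which:

- the first $2^{k_0}$ steps follow Lemma 2.2;
- the epochs in $J$ are flattened, independently;
- all other steps are unchanged.

For a constant $L_0=L_0(k_0)$, we have

$$Q_J\le L_0L^{|J|}\,\mathbb P. \tag{1}$$

**Lemma 2.4.** *Suppose that for all $k_0\le k\le K-2$,*

$$Q_J\big(H_{k+1}\mid\text{the first }2^k\text{ steps}\big)\le\varepsilon. \tag{2}$$

*Then $Q_J(T>2^K)\ge(1-2\varepsilon)^K$. Condition (2) holds automatically for $k\in J$. Both statements remain true if we fix the outcomes of any non-dominant steps after time $2^{k_0}$.*

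*Proof.* If $k\in J$, each of the $2^{k+1}$ times in $I_{k+1}$ gives a hit with conditional probability at most $\varepsilon2^{-k-1}$. This proves (2).

Put $s_k=Q_J(T>2^k)$. Lemma 2.2 gives $s_{k_0}=1$ and $s_{k_0+1}\ge1-2^{k_0}\cdot25\cdot4^{-k_0}\ge1-\varepsilon$. By (2),

$$s_{k+2}\ge s_{k+1}-\varepsilon s_k.$$

If $s_{k+1}\ge(1-2\varepsilon)s_k$, then $s_k\le2s_{k+1}$, and so $s_{k+2}\ge(1-2\varepsilon)s_{k+1}$. Induction gives the bound. The argument used no randomness of non-dominant steps after time $2^{k_0}$. ∎

### Step 3: A Core of Size Two

**Proposition 2.5.** *If $r\ge2$ and $\pi h\ne0$, there is $\beta$ such that every sequence has $\mathbb P(T>t)\ge t^{-\beta}$ for all large $t$.*

*Proof.* Take $\varepsilon=1/4$ and flatten all epochs from $k_0$ to $K$. Lemma 2.4 and (1) give $\mathbb P(T>2^K)\ge L_0^{-1}(2L)^{-K}$. ∎

**Proposition 2.6.** *Suppose $r=2$, $\pi h\neq0$, and the projected errors of each core axis span the plane. If $p$ is close enough to $1$, every sequence has $\mathbb E[T]=\infty$.*

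*Proof.* The constants $c,C$ in this proof do not depend on $p\ge1/2$. Outside an event of exponentially small probability, at least a quarter of the dominant steps of $I_k$ are errors. So $Z_k$ has no atom larger than $C2^{-k}$.

Let $R_k$ be the number of distinct cells visited during $I_{k+1}$. It depends only on steps in $I_{k+1}$. Given all steps except the dominant ones of $I_k$, a hit during $I_{k+1}$ requires $Z_k$ to lie in a set of size $R_k$. Hence, for $J=\emptyset$, the left side of (2) is at most $C2^{-k}\mathbb E[R_k]$.

We claim that $\tau$ consecutive errors, from the two laws in any fixed order, visit at most $C\tau/\log\tau$ cells in expectation. Tile the plane with squares of side $a=\lfloor\tau^{2/5}\rfloor$, and extend the walk by $\tau$ further errors.

By the multivariate Berry–Esseen theorem [2], a sum of $n$ errors gives each rectangle its Gaussian probability up to an additive $O(n^{-1/2})$. For $a^2\le n\le\tau$ we have $n^{-1/2}=o(a^2/n)$. So such a sum lies in $[-a,a]^2$ with probability at least $ca^2/n$.

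Consequently, after first entering a square, the walk spends in expectation at least $ca^2\log\tau$ of its next $\tau$ steps in that square or its eight neighbours. Summed over all squares, these occupation times total at most $18\tau$. The expected number of squares entered during the first $\tau$ steps is therefore at most $C\tau/(a^2\log\tau)$, which proves the claim.

A block of $\tau$ instructions consists entirely of errors except with probability at most $\tau(1-p)$. Splitting $I_{k+1}$ into such blocks gives, for large $k$,

$$\mathbb E[R_k]\le C2^k\big(1/\log\tau+\tau(1-p)\big).$$

Choose $\tau$ large, and then $p$ close to $1$, so that (2) holds with $\varepsilon=1/8$ for all large $k$. Lemma 2.4 and (1) show that $\mathbb P(T>2^K)$ is at least a positive multiple of $(3/4)^K$. Thus $\mathbb E[T]=\infty$. ∎

### Step 4: A Larger Core

**Proposition 2.7.** *If $r\ge3$ and $h$ is generic, then every sequence satisfies $\mathbb P(T>t)\ge t^{-o(1)}$ along some sequence of times $t\to\infty$. In particular, $\mathbb E[T^a]=\infty$ for all $a>0$.*

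*Proof. Case 1: $\dim(U_k+U_{k+1})\ge3$ for infinitely many $k$.*

Take a large such $k$, put $\varepsilon=1/20$ and $J=\{k_0,\dots,k\}$. Lemma 2.4 gives $Q_J(T>2^{k+2})\ge0.9^{k+2}$.

For $m\ge k+2$ and $t\in I_m$, we claim that

$$Q_J(X_t=h)\le C2^{-m}2^{-k/2}.$$

If $\dim U_{m-1}\ge3$, this follows from Fact 2.1 applied to $Z_{m-1}$.

Otherwise, some $l\in\{k,k+1\}$ has $U_l\not\subseteq U_{m-1}$, and then $l\ne m-1$. Fix all steps except those forming $Z_l$ and $Z_{m-1}$. A hit requires $Z_l$ to lie in a prescribed coset of $U_{m-1}$. By Fact 2.1 in the quotient, this has probability at most $CL2^{-k/2}$. Given $Z_l$, a hit also requires $Z_{m-1}$ to take a prescribed value, which has probability at most $C2^{-m}$. This proves the claim.

Summing over the epochs up to $k^2$ gives, for large $k$,

$$Q_J(T>2^{k^2})\ge0.9^{k+2}-Ck^22^{-k/2}\ge\tfrac12\,0.9^{k+2}.$$

By (1), $\mathbb P(T>2^{k^2})\ge e^{-Ck}$, as required.

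*Case 2: $U_k$ is a fixed plane $U$ for all large $k$.*

Call a step *transverse* if its space $V_i$ is not contained in $U$. Only transverse steps change the position modulo $U$. Since $h$ is generic, $h\notin U$. So if there are finitely many transverse steps, then $\mathbb P(T=\infty)>0$. Assume there are infinitely many.

Fix $\varepsilon$, and enlarge $k_0$ so that $U_k=U$ for $k\ge k_0$. Let $\mathcal G$ record the outcomes of the transverse steps after time $2^{k_0}$. None of these steps is dominant. With $A=A_{2^{k_0}}$ from Lemma 2.2, let $\phi_k$ be the fraction of times $t\in I_{k+1}$ at which

$$X_t-X_{2^{k_0}}\in h-A+U.$$

Under any $Q_J$, these are the only times at which a hit is possible. The variable $\phi_k$ is $\mathcal G$-measurable. Some transverse instruction occurs infinitely often and $A$ is finite, so Fact 2.1 modulo $U$ gives $\mathbb E[\phi_k]\to0$.

Condition on $\mathcal G$. If epoch $k$ is not flattened, the left side of (2) is at most $C2^{-k}\cdot2^{k+1}\phi_k$. So it suffices to flatten the epochs in

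$$J=\{k_0\le k\le K:\ 2C\phi_k>\varepsilon\}.$$

Lemma 2.4 and (1) then give

$$\mathbb P(T>2^K\mid\mathcal G)\ge L_0^{-1}L^{-|J|}(1-2\varepsilon)^K.$$

By Markov's inequality, $\mathbb E|J|=o(K)$. Jensen's inequality now gives $\mathbb P(T>2^K)\ge e^{-o(K)}(1-2\varepsilon)^K$. As $\varepsilon$ was arbitrary, the proof is complete. ∎

### Step 5: Dropped Moves

We return to the unreduced walk and let errors be dropped moves. The coordinates are then independent. For an integer $K\ge2$ and $j\in[d]$, set

$$L_j=K^{2^{j-1}},\qquad N_j=L_1\cdots L_j=K^{2^j-1},\qquad\text{so that }L_j^2=KN_j. \tag{3}$$

The next lemma says that, at a cost of $e^{O(K)}$ in probability, a coordinate can be spread over $L_j$ values after $N_j$ moves, for all $j$ at once.

**Lemma 2.8.** *Consider any $N_d+2K$ instructions on one axis. Let $\xi_n$ be the coordinate after $n$ of them, and let $x\ne0$. There is a law $Q$ on their outcomes with $\mathbb E[(dQ/d\mathbb P)^2]\le e^{CK}$ such that, for all $j\in[d]$ and $1\le n\le N_d$,*

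$$Q(\xi_n=x)\le\frac C{L_j}\max\big\{1,(N_j/n)^{3/4}\big\}. \tag{4}$$

*Proof.* Among the first $2K$ instructions, select $K$ with the same sign. Choose $u$ uniformly from $[K]$. Execute the selected instructions numbered $u,\dots,K$, and drop all others among the first $2K$.

For $n\le2K$, at most one value of $u$ gives $\xi_n=x$. Also, $\xi_{2K}$ is uniform on $K$ values. Later steps will be independent of $u$, so

$$Q(\xi_n=x)\le1/K\quad\text{for all }n. \tag{5}$$

This part of $Q$ has density at most $\min(p,1-p)^{-2K}$.

For $s>2K$, step $s$ equals a constant plus a Bernoulli variable $b_s$. Choose $g$ uniformly from $[0,1]$. Given $g$, keep the $b_s$ independent and raise the parameter of $b_s$ by $g\delta_s$, where

$$\delta_s=\kappa\sum_{j:\,N_j\ge s}K^{1/2}(N_js)^{-1/4},\qquad\kappa=\frac{\min(p,1-p)}{2d}.$$

Each term of the sum is at most $1$, so the parameters remain in $(0,1)$. Also $\sum_s\delta_s^2\le CK$. For fixed $g$, the second moment of the density of these steps is

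$$\prod_s\Big(1+\frac{g^2\delta_s^2}{p(1-p)}\Big)\le e^{CK}.$$

By convexity, the same bound holds for the mixture over $g$.

Let $S=\sum_{2K<s\le n}b_s$ and $\Delta_n=\sum_{2K<s\le n}\delta_s$. For each integer $y$,

$$\frac d{dg}Q_g(S\ge y)=\sum_{2K<s\le n}\delta_s\,Q_g(S-b_s=y-1).$$

Since $Q_g(S=y)\le Q_g(S-b_s=y-1)+Q_g(S-b_s=y)$, we get

$$\Delta_n\,Q_g(S=y)\le\frac d{dg}\big[Q_g(S\ge y)+Q_g(S\ge y+1)\big].$$

Integrating over $g$ gives $Q(\xi_n=x)\le2/\Delta_n$.

For $4K\le n\le N_j$, relation (3) gives

$$\Delta_n\ge\frac{\kappa n}2K^{1/2}(N_jn)^{-1/4}=\frac\kappa2L_j(n/N_j)^{3/4}.$$

As $\Delta_n$ is nondecreasing, this proves (4) for $j\ge2$ and $n\ge4K$. For $j=1$, (4) follows from (5). For $n<4K$ it also follows from (5), because then $L_j(n/N_j)^{3/4}\le3K$. ∎

**Proposition 2.9.** *If errors are dropped moves and no coordinate of $h$ is zero, every sequence has $\mathbb P(T>t)\ge\exp(-Ct^{1/(2^d-1)})$ for large $t$.*

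*Proof.* Apply Lemma 2.8 independently on each axis $i$ with $x=h_i$, padding its instructions if there are too few. Call the product law $Q$. Constants $\eta_1,\dots,\eta_d\in(0,1]$ will be chosen below.

Consider a time $t\le\eta_dN_d$, and let $n_i$ be the number of instructions given so far on axis $i$. A hit requires every $n_i\ge1$. Order the axes so that $n_{i_1}\le\dots\le n_{i_d}$. Let $j$ be the first index with $n_{i_j}\le\eta_jN_j$, and call $(i_1,\dots,i_j)$ the *type* of $t$. There are at most $d\cdot d!$ types.

Fix a type and put $m=n_{i_1}+\dots+n_{i_j}$. The counts are nondecreasing in time, so $m$ determines all $j$ of them. Times of this type with the same $m$ therefore have the same position in these $j$ coordinates. Moreover $m/j\le n_{i_j}$ and $m\le j\eta_jN_j$.

Apply (4) with index $l$ to axis $i_l$, for each $l\le j$. The probability of a hit at some time of this type is at most

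$$\sum_{m\le j\eta_jN_j}\frac C{L_j}\Big(\frac{jN_j}m\Big)^{3/4}\prod_{l<j}\frac C{L_l\,\eta_l^{3/4}}\;\le\;C'\eta_j^{1/4}\prod_{l<j}\eta_l^{-3/4},$$

where we used $L_1\cdots L_j=N_j$. Choose $\eta_1,\eta_2,\dots$ in turn, independently of $K$, so that each of these bounds is at most $1/(2d\cdot d!)$.

Then $Q(T>\eta_dN_d)\ge1/2$. The Cauchy–Schwarz inequality gives

$$\mathbb P\big(T>\eta_dK^{2^d-1}\big)\ge\tfrac14e^{-CK}$$

for every $K\ge2$, which proves the proposition. ∎

## 3 Finding Home

We first show how to add one coordinate to an existing strategy. We then construct a strategy for a planar core.

Let $w$ be a sequence that uses only axes in $J\subseteq[d]$. Write $\operatorname{miss}_w(m,n)$ for the probability that at no time in $[m,n]$ does the walk agree with $h$ in all coordinates of $J$.

### Step 1: Adding a Coordinate

Let $j\notin J$ be an axis with no arc into $J$. The *lift* $w'$ of $w$ is a sequence on the axes $J\cup\{j\}$. After the $l$-th instruction of $w$, it inserts a *block* of $l$ copies of the following sweep:

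1. Give the instruction $-e_j$ a total of $l^4$ times.
2. Give the instruction $+e_j$ a total of $2l^4$ times. We call this the *forward run*.
3. Give the instruction $-e_j$ a total of $l^4$ times.

Block $l$ lies within the time interval $[l,5l^6]$.

**Proposition 3.1.** *For every $p$ and $h$, all sufficiently large $m$, and all $n\ge m$,*

$$\operatorname{miss}_{w'}(m,5n^6)\le\operatorname{miss}_w(m,n)+e^{-cm}.$$

*Proof.* The inserted steps do not change the coordinates in $J$. Condition on the outcomes of the steps of $w$, and suppose these coordinates agree with $h$ after step $l\in[m,n]$. They then agree with $h$ throughout block $l$.

The steps of $w$ have changed coordinate $j$ by at most $Bl$. The inserted steps contribute mean $-(1-p)l^4$ at the start of each forward run of the block, and mean $(1-p)l^4$ at its end. At most $5l^6$ steps are involved.

By Hoeffding's inequality, outside an event of probability $4le^{-cl^2}$, all these contributions lie within $(1-p)l^4/2$ of their means. For large $l$, each of the $l$ forward runs then starts below $h_j-B$ and ends above $h_j+B^2$.

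Call a forward run *primed* if at some time coordinate $j$ lies in $[h_j-B,h_j]$ while at least $B$ steps of the run remain. Steps have size at most $B$, so a run with the above endpoints is primed.

The first such time is a stopping time. With conditional probability $(1-p)^B$, the next $B$ steps are free of errors, and then coordinate $j$ takes the value $h_j$. So the probability that all $l$ runs are primed and none succeeds is at most $(1-(1-p)^B)^l$. ∎

### Step 2: A Single Probe in the Plane

In Steps 2 and 3 we assume $r=2$ and project onto the core. We name its directions north, south, east and west, and put $b=B+1$.

Our strategy has a parameter $N$ and runs in *phases* $k=1,2,\dots$. Phase $k$ consists of $N\ell$ independent *probes* of size $\ell=2^k$. A probe gives the following instructions, where $Z$ is uniform on $\{0,\dots,4\ell\}$:

1. Go $2\ell$ steps west and $2\ell$ steps south. We call the resulting position the *corner*.
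2. Go $Z$ steps north.
3. Go $4\ell$ steps east.
4. Go $4\ell-Z$ steps north, then $2\ell$ steps south and $2\ell$ steps west.

Each probe has length $16\ell$, and its instructions sum to zero. Phase $k$ ends by time $22N4^k$. The randomness in $Z$ will be removed at the end.

**Lemma 3.2.** *Let $p\le1/(140b^2)$. If the corner of a probe lies in $h+[-3\ell,-\ell]^2$, the probe hits home with conditional probability at least $1/(10\ell)$.*

*Proof.* Let $y$ be the corner relative to home. Let $(F_z)$ and $(E_s)$ be independent walks that follow only north instructions and only east instructions, respectively. During part 3, the position relative to home is distributed as $y+F_Z+E_s$. It suffices to show that, with probability at least $1/2$, some $z,s\le4\ell$ satisfy $y+F_z+E_s=0$. The claim then follows because $Z=z$ with probability $1/(4\ell+1)$.

We reveal the two walks in stages $\lambda=\ell,\ell/2,\dots,2$, increasing $z$ and $s$ from zero. At the start of stage $\lambda$, we require the current sum to lie in $[-3\lambda,-\lambda]^2$. Reveal as many new steps of each walk as would bring the sum to $(-\lambda,-\lambda)$ in the absence of errors. This takes at most $2\lambda$ steps of each walk.

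Each error moves the result by at most $b$ in each coordinate. So the requirement for the next stage holds if there are at most $\lambda/(2b)$ errors. The number of errors has conditional mean and variance at most $4\lambda p\le\lambda/(4b)$. By Chebyshev's inequality, the stage fails with probability at most $64b^2p/\lambda$.

After the last stage the sum lies in $[-3,-1]^2$, and at most six error-free steps bring it to zero. The total failure probability is at most $64b^2p+6p\le1/2$. Each walk is used for at most $2(\ell+\ell/2+\dots+2)+3\le4\ell$ steps. ∎

### Step 3: How Often Does the Agent Stray?

**Proposition 3.3.** *Let $r=2$. For every $A$ there are $N$ and $p_0>0$ with the following property. For each $p<p_0$ there is a sequence $w$ on the core axes such that, for every home and all large $K$,*

$$\operatorname{miss}_w(4^K,\,22N\cdot16^K)\le e^{-AK}.$$

*Proof.* Take $p_0\le1/(140b^2)$, to be reduced below. Phases $K+1,\dots,2K$ lie inside the stated interval. We bound the probability that all of them miss home.

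Let $D_t=X_t-(1-p)(w_1+\dots+w_t)$. Call phase $k$ *calm* if $\|D_t\|_\infty\le2^{k-1}$ throughout it.

If $k$ is large and this bound holds at the corner of a probe, then Lemma 3.2 applies to that probe. Hence, given the past, phase $k$ is calm and misses home with probability at most

$$\big(1-1/(10\ell)\big)^{N\ell}\le e^{-N/10}.$$

By a union bound over subsets of phases, the probability that all $K$ phases miss and at least half are calm is at most

$$2^Ke^{-NK/20}. \tag{6}$$

Next we bound the probability that more than half are not calm. Condition on all the offsets $Z$. Let $M_K$ be the maximum of $\|D_t\|_\infty$ up to the end of phase $K$. For $j>K$, let $M_j$ be the largest sup-norm displacement of $D$ during phase $j$, measured from the start of that phase. These variables are independent, and

$$\sum_{k=K+1}^{2K}2^{-k}\max_{t\text{ in phase }k}\|D_t\|_\infty\le2\sum_{j=K}^{2K}2^{-j}M_j.$$

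If more than half of the phases are not calm, it follows that $\sum_j2^{-j}M_j>K/8$.

A coordinate $\zeta$ of an increment of $D$ has mean zero, size at most $b$, and variance at most $pb^2$. So $\mathbb E[e^{u\zeta}]\le\exp(u^2pb^2)$ whenever $|u|b\le1$.

Fix $\theta>0$, take $u=\pm\theta2^{-j}$ with $j$ large, and require $\exp(22N\theta^2b^2p_0)\le2$. Apply Doob's $L^2$ inequality to each of the two coordinates and each sign. This gives $\mathbb E[\exp(\theta2^{-j}M_j)]\le4\cdot4\cdot2=32$. Therefore more than half of the phases fail to be calm with probability at most

$$32^{K+1}e^{-\theta K/8}. \tag{7}$$

Choose $N$ and $\theta$ so that (6) and (7) sum to at most $e^{-(A+1)K}$, and then choose $p_0$. This bounds the miss probability averaged over the offsets.

By Markov's inequality and the Borel–Cantelli lemma, almost every choice of offsets gives miss probability at most $e^{-AK}$ for all large $K$. There are countably many homes, so one choice works for all of them. ∎

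### Step 4: Assembling the Strategies

**Proof of Theorem 1.3.** Order the axes outside the core so that none has an arc to an earlier one. None has an arc into the core either. So we can start with a sequence $w$ on the core and lift it along these axes in order. Applying Proposition 3.1 a total of $d-r$ times gives, for large $m\le n$,

$$\mathbb P\big(T>Cn^{6^{d-r}}\big)\le\operatorname{miss}_w(m,n)+de^{-cm}.$$

If $r=0$, let $w$ consist of dummy instructions that do nothing. Its miss probability is zero, and deleting the dummies afterwards only decreases $T$. Taking $m=n$ proves (a). The sequence depends on neither $p$ nor $h$.

If $r=2$, take $w$ from Proposition 3.3, with $m=4^K$ and $n=22N\cdot16^K$. The right side is at most $2e^{-AK}$ for large $K$. This gives every tail exponent below $A/(6^{d-2}\ln16)$. Since $A$ is arbitrary, (b) follows. ∎

When errors are dropped moves, a coordinate cannot jump over its target. A single nested sweep then suffices.

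**Proposition 3.4.** *If errors are dropped moves, one sequence gives $\mathbb P(T>t)\le\exp(-ct^{1/(2^d-1)})$ for every $p$, every home and all large $t$.*

*Proof.* Use the parameters in (3). Let $W_{d+1}$ be the empty word. For $j=d,\dots,1$, let $W_j$ consist of:

1. $L_j$ instructions $-e_j$;
2. a forward run of $2L_j$ instructions $+e_j$, each followed by a copy of $W_{j+1}$;
3. $L_j$ instructions $-e_j$.

Our sequence executes $W_1$ for $K=2,4,8,\dots$ in turn. The word for $K$ has $2^{j+1}N_j$ instructions on axis $j$. So at most $2^{j+2}N_j$ such instructions have been given by its end, and it ends by time $CK^{2^d-1}$.

Apply the maximal form of Hoeffding's inequality, using $L_j^2=KN_j$. Outside an event of probability $2de^{-cK}$, every coordinate $j$ stays within $(1-p)L_j/2$ of its mean up to that time.

For large $K$, every forward run on axis $j$ in the word for $K$ then starts below $h_j$ and ends above it. Its steps are $0$ or $1$, so some step ends at $h_j$. The next copy of $W_{j+1}$ leaves coordinates $1,\dots,j$ unchanged. By induction on $j$, the walk hits home. ∎

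It remains to treat recurrent errors, where no bound on the time is required.

**Proposition 3.5.** *If the errors are recurrent, then for each $p$ some sequence visits every cell almost surely.*

*Proof.* Number the axes in an order that witnesses recurrence. Let $G_j$ be the group generated by $e_i$ and the support of $\nu_i$ for all $i\le j$. Then $G_0=0$, $G_d=\mathbb Z^d$, and each $G_j/G_{j-1}$ has rank at most two.

Instructions on axis $j$ with independent fair signs give a random walk on $G_j/G_{j-1}$. Its steps have finite support and generate the group, and their image in the torsion-free quotient has mean zero. By the Chung–Fuchs theorem [10, Section 8], that image is recurrent. The torsion subgroup is finite, so the walk itself is recurrent and visits every element almost surely.

We claim that for every finite $F\subset G_j$ and every $\eta>0$, there is a random word of bounded length on the first $j$ axes that visits each given point of $F$ with probability at least $1-\eta$. This is trivial for $j=0$.

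For the induction step, take enough randomly signed instructions on axis $j$ that the class modulo $G_{j-1}$ of each given point of $F$ is reached with probability at least $1-\eta/2$. After each of these instructions, only finitely many positions $y$ are possible. Insert there an independent word from the induction hypothesis, with parameter $\eta/2$, for the finite set

$$\{x-y:\ x\in F,\ y\text{ possible}\}\cap G_{j-1}.$$

Inserted steps do not change the class modulo $G_{j-1}$. This proves the claim.

Now concatenate such words for $j=d$. Choose the $n$-th so that, from every possible starting position, it visits each given point of $[-n,n]^d$ with probability at least $1-2^{-n}$. Every cell is then visited almost surely. By Fubini's theorem, this remains true for almost every fixed realization of the instructions. ∎
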